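\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\Z{{\mathbb{Z}}}
\def\MA{{\mathbb{A}}}
\def\MB{{\mathbb{B}}}

\title{Free metabelian groups and bi-interpretability with $\Z$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharlampovich, Myasnikov and Sohrabi that non-abelian free metabelian groups of finite rank are bi-interpretable with the ring $\Z$. One equation in the group defines multiplication of integers, a second one distinguishes the elements of the group from each other, and this is enough. The only group-theoretic result used in the proof is the Magnus embedding. As applications we recover definability of the set of bases and extend the theorem to rigid metabelian groups.
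\end{abstract}

\tableofcontents

\section{Introduction}

How much of a group can be seen by first-order logic is an old question of Tarski and Malcev. For an infinite finitely generated group a particularly strong answer is that the group is bi-interpretable with the ring $\Z$. Khelif showed that such a group is a prime model of its theory and is \emph{quasi-finitely axiomatizable} (QFA), i.e., one sentence determines it among finitely generated groups \cite{Khelif,Nies}. Kharlampovich, Myasnikov and Sohrabi showed that it is also \emph{rich}: whatever can be defined in it in weak second order logic can be defined in first-order logic \cite{KMS}.

Let $G$ be a free metabelian group of finite rank $n\geq 2$. Bi-interpretability of $G$ with $\Z$ was announced by Khelif \cite{Khelif}, whose argument appears in \cite{Blog}. As pointed out in \cite[Section~13]{KMS}, that argument treats $G'$ as a free $\Z[G/G']$-module, which it is only for $n=2$. The theorem was proved for all $n$ in \cite[Section~14]{KMS}. Later Kharlampovich and Miasnikov \cite{KM}, working with normal forms of elements, made the bi-interpretation regular, and together with Osin \cite{KMO} they obtained the corresponding result for wreath products of free abelian groups.

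The approach of \cite{Blog,KMS} is to reconstruct the module $G'$ by formulas. In \cite{KMS} this takes four steps. The ring $\Z$ is interpreted through a nilpotent quotient of $G$, using finiteness of verbal width and the model theory of free nilpotent groups. Next the exponentiation $(g,m)\mapsto g^m$ is defined on $G$. Then the action of Laurent polynomials on $G'$ is defined by specializing the variables to integers, and the definition is justified by normal forms in $G'$. Finally, one applies the theorem of \cite{AKNS} that infinite finitely generated integral domains are bi-interpretable with $\Z$.

We replace the first step by a single commutator equation and dispense with the other three. Once $\Z$ is interpreted, it suffices to find one formula, with integers as auxiliary variables, that \emph{distinguishes} any two elements of $G$ (Lemma~\ref{le:criterion}). The formula need not compute anything, so we can choose it to be very simple. The main observation is that solvability of the equation
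\begin{equation}\label{eq:main}
\bigl[\,u\,v_0^{y_0}v_0^{-2}\,[v_1,y_1]\cdots[v_n,y_n],\;y_1\,\bigr]=[c_1,z_1]\cdots[c_r,z_r]
\end{equation}
in unknowns $v_0,\ldots,v_n\in G'$ distinguishes the elements $u$ of $G'$ as the $y_i$ and $z_j$ vary. Here $c_1,\ldots,c_r$ are the commutators of the basis elements. The verification is a reduction modulo $2^p-1$.

Several ingredients have predecessors. Lemma~\ref{le:criterion} is a variant of the criterion in \cite[Proposition~7.12]{Nies}, with a separating formula in place of a definable injection. Recognizing an element by its images in definable quotients is an idea used in \cite{Blog,KMS}, and with finite quotients in \cite{AKNS,AM}. The congruence $1+b+\cdots+b^{m-1}\equiv m \pmod{b-1}$ is the device used by Khelif for Baumslag--Solitar groups (see \cite[Section~13.1]{KMS}). Obtaining multiplication from commutators goes back to Malcev \cite{Mal2}. Our contribution is the equation~\eqref{eq:main} and the shortcut it allows.

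\section{Interpretability and bi-interpretability}

\subsection{Definitions}

Unless stated otherwise, formulas may contain parameters; \emph{$0$-definable} means definable without them. An \emph{interpretation} of a structure $\MA$ in a structure $\MB$ is given by a surjection $\mu$, the \emph{coordinate map}, from a definable subset of some $\MB^d$ onto $\MA$, such that the preimages of equality and of the graphs of the basic operations are definable in $\MB$.

\begin{definition}
Structures $\MA$ and $\MB$ are \emph{bi-interpretable} if there are interpretations of $\MA$ in $\MB$ and of $\MB$ in $\MA$, with coordinate maps $\nu$ and $\lambda$, such that $\nu\circ\lambda$ is definable in $\MA$ and $\lambda\circ\nu$ is definable in $\MB$.
\end{definition}

This is called strong bi-interpretability in \cite{KM}, and it implies bi-interpretability as defined in \cite{KMS}. We use two textbook facts.
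\begin{itemize}
\item[(F1)] The preimage of a definable relation under a coordinate map is definable \cite[Section~5.3]{Hodges}.
\item[(F2)] Every computable relation on $\Z$ is $0$-definable in the ring $\Z$. This is G\"odel's theorem on arithmetical definability (see \cite{Rogers}) combined with the four squares theorem.
\end{itemize}

\subsection{A criterion for bi-interpretability with $\Z$}

\begin{lemma}\label{le:criterion}
Let $H$ be a finitely generated group with decidable word problem, and let $x\in H$ have infinite order. Suppose that
\begin{itemize}
\item[1)] the set $\{(x^k,x^l,x^{kl})\mid k,l\in\Z\}$ is definable in $H$;
\item[2)] there is a formula $\phi(g,\bar t)$ such that for any distinct $g,g'\in H$ some tuple $\bar t$ of elements of $\langle x\rangle$ satisfies $\phi(g,\bar t)\wedge\neg\phi(g',\bar t)$.
\end{itemize}
Then $H$ is bi-interpretable with $\Z$. The only parameters needed are $x$ and those occurring in 1) and 2).
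\end{lemma}

\begin{proof}
By 1), the map $\lambda\colon x^k\mapsto k$ interprets the ring $\Z$ in $H$. List the words in the generators of $H$, delete each word that is equal in $H$ to an earlier one, and number the remaining words by $0,1,-1,2,\ldots$. We get a bijection $\nu\colon\Z\to H$ for which the relations $\nu(k)\nu(l)=\nu(m)$ and $\nu(m)=x^k$ are computable, hence definable in $\Z$ by (F2). So $\nu$ interprets $H$ in $\Z$, and $\lambda\circ\nu$ is definable in $\Z$.

It remains to define in $H$ the map $\nu\circ\lambda\colon x^m\mapsto\nu(m)$. The condition
$$
H\models\phi(\nu(m),x^{k_1},\ldots,x^{k_s})
$$
on integers $m,k_1,\ldots,k_s$ is definable in $\Z$, by (F1) for $\nu$ and definability of $\lambda\circ\nu$. It needs no parameters, since every integer is $0$-definable. By (F1) for $\lambda$, it is equivalent to $H\models\psi(x^m,x^{k_1},\ldots,x^{k_s})$ for some formula $\psi$. Now 2) gives
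$$
g=\nu(m)\iff H\models\forall\,\bar t\in\langle x\rangle^s\ \bigl(\phi(g,\bar t)\leftrightarrow\psi(x^m,\bar t)\bigr),
$$
and this is the required definition.
\end{proof}

\section{Free metabelian groups}

From now on $n\geq2$ is an integer and $G$ is the free metabelian group on $x_1,\ldots,x_n$.

\begin{theorem}\label{th:main}
The group $G$ and the ring $\Z$ are bi-interpretable, with parameters $x_1,\ldots,x_n$.
\end{theorem}

\subsection{Preliminaries}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $C(g)$ for the centralizer of $g$. Let $\hat g$ be the image of $g$ in the free abelian group $A=G/G'$, and put $a_i=\hat x_i$. The set
$$
T=\{x_1^{k_1}\cdots x_n^{k_n}\mid k_1,\ldots,k_n\in\Z\}
$$
is a transversal for $G'$ in $G$. Conjugation makes $G'$ a module over the domain $R=\Z A=\Z[a_1^{\pm1},\ldots,a_n^{\pm1}]$. In additive notation,
\begin{equation}\label{eq:action}
u^g=\hat g\,u,\qquad [u,g]=(\hat g-1)u\qquad(u\in G',\ g\in G).
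\end{equation}
Let $c_1,\ldots,c_r$ be the commutators $[x_i,x_j]$, $i<j$. Their normal closure is $G'$, so they generate $G'$ as a module.

The Magnus embedding theorem \cite{Magnus} states that
$$
x_i\mapsto\begin{pmatrix}a_i&0\\ e_i&1\end{pmatrix}
\quad\text{extends to an embedding}\quad
G\to\begin{pmatrix}A&0\\ R^n&1\end{pmatrix},
$$
where $e_1,\ldots,e_n$ is the standard basis of $R^n$. Thus the word problem in $G$ is decidable, and the lower left entry identifies $G'$ with a submodule of $R^n$. In particular, the module $G'$ is torsion-free.

The next lemma is classical \cite{Mal1}; we include the proof.

\begin{lemma}\label{le:cent}
\begin{itemize}
\item[1)] If $u\in G'$ is non-trivial, then $C(u)=G'$.
\item[2)] If $[g,h]=1$, $\hat g=\prod a_i^{k_i}$ and $\hat h=\prod a_i^{l_i}$, then $k_il_j=k_jl_i$ for all $i,j$.
\item[3)] If $g\notin G'$, then $C(g)$ is infinite cyclic. Moreover, $C(x_i)=\langle x_i\rangle$.
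\end{itemize}
\end{lemma}

\begin{proof}
1) follows from \eqref{eq:action}, since $G'$ is a torsion-free module.

2) For $i\neq j$ map $G$ onto the Heisenberg group $UT_3(\Z)$, sending $x_i,x_j$ to the standard generators $X,Y$ and the other basis elements to $1$. The image of $[g,h]$ is $[X,Y]^{k_il_j-k_jl_i}$, and $[X,Y]$ has infinite order.

3) By 1), $C(g)\cap G'=1$, so $C(g)$ embeds into $A$. By 2) its image has rank one. Finally, $a_i$ is not a proper power in $A$.
\end{proof}

Consequently $G'=C([x_1,x_2])$ and the subgroups $\langle x_i\rangle$ are definable.

\subsection{Interpretation of $\Z$ in $G$}

\begin{lemma}\label{le:mult}
The set $\{(x_1^k,x_1^l,x_1^{kl})\mid k,l\in\Z\}$ and the bijection
$$
\tau\colon\langle x_1\rangle^n\to T,\qquad (x_1^{k_1},\ldots,x_1^{k_n})\mapsto x_1^{k_1}\cdots x_n^{k_n},
$$
are definable in $G$.
\end{lemma}

\begin{proof}
For $i\neq1$ and any integers $k,l,m$,
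$$
m=kl\iff\exists u\in G'\ \ [\,x_1^kx_i,\ x_1^mx_i^lu\,]=1 .
$$
Indeed, if $m=kl$, then the coset $x_1^mx_i^lG'$ contains $(x_1^kx_i)^l$; the converse is Lemma~\ref{le:cent},~2). Hence the set of triples $(x_1^k,x_i^l,x_1^{kl})$ is definable. Putting $k=1$ we see that the map $x_1^l\mapsto x_i^l$ is definable, and both assertions follow.
\end{proof}

\subsection{Finite quotients of the ring $R$}\label{se:ring}

\begin{lemma}\label{le:ring}
For every non-zero $P\in R$ there are $b_0,\ldots,b_n\in A$, with $b_1\neq1$, such that the ideal
$$
J=(b_0-2,\ b_1-1,\ \ldots,\ b_n-1)
$$
does not contain $P$, and every element of $R$ is congruent modulo $J$ to a positive integer.
\end{lemma}

\begin{proof}
A non-zero Laurent polynomial cannot vanish on all of $\{2,4,8,\ldots\}^n$. So there are $k_1,\ldots,k_n\geq1$ with $P(2^{k_1},\ldots,2^{k_n})=e/2^s$, where $e,s$ are integers and $e\neq0$. Take a prime $p>k_1$ such that $q=2^p-1>|e|$. Then $2$ has multiplicative order $p$ modulo $q$, and the ring homomorphism
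$$
\chi\colon R\to\Z/q\Z,\qquad a_i\mapsto2^{k_i},
$$
satisfies $\chi(P)\neq0$. Since $k_1$ is invertible modulo $p$, some power $b_0$ of $a_1$ has $\chi(b_0)=2$. The subgroup $K=\{a\in A\mid\chi(a)=1\}$ has index $p$ in $A$, with coset representatives $1,b_0,\ldots,b_0^{p-1}$. Let $b_1,\ldots,b_n$ be a basis of $K$.

Clearly $J\subseteq\ker\chi$, so $P\notin J$. Modulo $J$ every element of $K$ is $1$, hence every element of $A$ is one of $1,2,\ldots,2^{p-1}$, and every element of $R$ is an integer. This integer can be taken positive, because $q\equiv b_0^p-1\equiv0$.
\end{proof}

\subsection{Separation of the elements of $G'$}

Let $E(u,\bar y,\bar z)$, where $\bar y=(y_0,\ldots,y_n)$ and $\bar z=(z_1,\ldots,z_r)$, be the formula saying that $u\in G'$ and that the equation~\eqref{eq:main} has a solution $v_0,\ldots,v_n\in G'$.

\begin{lemma}\label{le:sep}
For any distinct $u,u'\in G'$ there are tuples $\bar y,\bar z$ of elements of $T$ such that $G\models E(u,\bar y,\bar z)\wedge\neg E(u',\bar y,\bar z)$.
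\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:ring} to a non-zero coordinate $P$ of $u-u'\in R^n$. All coordinates of elements of $JG'$ lie in $J$, so $u-u'\notin JG'$.

Write $u=\sum_jQ_jc_j$ with $Q_j\in R$, and choose positive integers $m_j\equiv Q_j\pmod J$. Take $y_i,z_j\in T$ with $\hat y_i=b_i$ and $\hat z_j=b_1^{m_j}$. By \eqref{eq:action}, the product $v_0^{y_0}v_0^{-2}[v_1,y_1]\cdots[v_n,y_n]$ equals
$$
(b_0-2)v_0+(b_1-1)v_1+\cdots+(b_n-1)v_n,
$$
so it ranges exactly over $JG'$. Hence for $h\in G'$ the formula $E(h,\bar y,\bar z)$ says that
\begin{equation}\label{eq:module}
(b_1-1)(h+v)=\sum_j(b_1^{m_j}-1)c_j\qquad\text{for some }v\in JG'.
\end{equation}
The module $G'$ is torsion-free and $b_1\neq1$, so we may cancel $b_1-1$. Since
$$
1+b_1+\cdots+b_1^{m_j-1}\equiv m_j\equiv Q_j\pmod J,
$$
the condition \eqref{eq:module} is equivalent to $h\in u+JG'$. It holds for $h=u$ and fails for $h=u'$.
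\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{se:proof}

We apply Lemma~\ref{le:criterion} with $x=x_1$. Condition 1) holds by Lemma~\ref{le:mult}.

Let $g\neq g'$, and choose $w\in T$ with $w^{-1}g\in G'$. There are tuples $\bar y,\bar z$ of elements of $T$ for which $E(w^{-1}g,\bar y,\bar z)$ is true and $E(w^{-1}g',\bar y,\bar z)$ is false. Indeed, if $w^{-1}g'\in G'$ this is Lemma~\ref{le:sep}, and otherwise one can take all $y_i$ and $z_j$ equal to $1$. Now in the formula $E(w^{-1}g,\bar y,\bar z)$ replace each of $w,y_i,z_j$ by the value of the definable bijection $\tau$ on its own $n$-tuple of new variables. The resulting formula $\phi(g,\bar t)$ satisfies condition 2). No parameters other than $x_1,\ldots,x_n$ were used. \hfill$\Box$

\section{Applications}

By the general results quoted in the introduction, Theorem~\ref{th:main} implies that $G$ is rich, prime and QFA. We give two further applications.

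\subsection{Bases and regular bi-interpretability}

A bi-interpretation of a group with $\Z$ is \emph{regular} if its formulas work for every tuple of parameters from some non-empty $0$-definable set. The following results of \cite{KMS} and \cite{KM} need no further algebra.

\begin{cor}
The bases of $G$ form a $0$-definable subset of $G^n$, and the bi-interpretation in Theorem~\ref{th:main} is regular.
\end{cor}

\begin{proof}
Let $\nu$ be as in Lemma~\ref{le:criterion}, and put $m_i=\nu^{-1}(x_i)$. Let $\sigma(k,l,m)$ be a ring formula without parameters that defines $\nu(k)\nu(l)=\nu(m)$ in $\Z$. We have formulas $\rho$ and $\theta$ which, with parameters $\bar x$, define the ring multiplication on $\langle x_1\rangle$ and the map $x_1^m\mapsto\nu(m)$. Also $G'$ is $0$-definable, as the set of elements that commute with all commutators. So there is a formula $\beta(y_1,\ldots,y_n)$ without parameters which says, with $\bar y$ substituted for $\bar x$ in $\rho$ and $\theta$, that
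\begin{itemize}
\item[a)] $y_1\notin G'$, and $C(y_1)$ is a ring with unit $y_1$, whose addition is the group operation and whose multiplication is given by $\rho$;
\item[b)] $\theta$ defines a bijection $f\colon C(y_1)\to G$ such that $f(s)f(s')=f(s'')$ whenever $\sigma(s,s',s'')$ holds in this ring;
\item[c)] $f(y_1^{m_i})=y_i$ for $i=1,\ldots,n$.
\end{itemize}
The tuple $\bar x$ satisfies $\beta$, and so do its automorphic images, i.e., all bases. Conversely, let $\bar y$ satisfy $\beta$. By Lemma~\ref{le:cent} the ring in a) has an infinite cyclic additive group, so $m\mapsto y_1^m$ is an isomorphism of $\Z$ onto it. By b) and c), the map $\nu(m)\mapsto f(y_1^m)$ is an automorphism of $G$ taking $\bar x$ to $\bar y$. Thus $\beta$ defines the set of bases. Being automorphic images of $\bar x$, all bases give bi-interpretations by the same formulas.
\end{proof}

\subsection{Rigid metabelian groups}

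A non-abelian metabelian group $H$ is \emph{rigid}, in the sense of Romanovskii, if it has an abelian normal subgroup $M$ such that $H/M$ is torsion-free abelian and $M$ is a torsion-free $\Z[H/M]$-module. Examples are $G$ and the wreath products studied in \cite{KMO}. The next theorem answers a question from \cite[Section~13.2]{KMS}.

\begin{theorem}
All finitely generated non-abelian rigid metabelian groups are bi-interpretable with $\Z$.
\end{theorem}

\begin{proof}
Let $H$ be such a group, with $M$ as above, and put $A=H/M$ and $R=\Z A$. Lift a basis $a_1,\ldots,a_n$ of $A$ (now $n\geq1$) to $x_1,\ldots,x_n\in H$, and define $T$ as before. Since $H$ is finitely generated and $A$ is finitely presented, the non-zero module $M$ has a finite generating set $c_1,\ldots,c_r$. Being torsion-free, $M$ embeds into a free $R$-module. By \eqref{eq:action}, $M$ is the centralizer of any of its non-trivial elements, so $M$ is definable and $C(x_i)\cap M=1$. Finitely generated metabelian groups have decidable word problem (see \cite{BCR}). Therefore Sections~\ref{se:ring}--\ref{se:proof} apply with $M$ in place of $G'$, once Lemma~\ref{le:mult} is established for $H$.

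For $a,b\in A$ we claim that
$$
b\in\langle a\rangle\iff(b-1)M\subseteq(a-1)M .
$$
The implication from left to right and the case $a=1$ are clear. If $a\neq1$ and the inclusion holds, then the fraction $(b-1)/(a-1)$ maps the non-zero finitely generated torsion-free module $M$ into itself. So it is integral over the unique factorization domain $R$, and lies in $R$. Hence $b=1$ in $R/(a-1)=\Z[A/\langle a\rangle]$, which gives the claim.

By the claim and \eqref{eq:action}, the relation $\hat h\in\langle\hat g\rangle$ is definable in $H$. Hence so are the subgroups $\langle x_i\rangle=\{h\in C(x_i)\mid\hat h\in\langle a_i\rangle\}$. So are the maps $x_1^l\mapsto x_i^l$, and with them $\tau$, because for $i\neq1$ one has $a_1^ka_i^l\in\langle a_1a_i\rangle$ exactly when $k=l$. Finally, divisibility of exponents is definable on $\langle x_1\rangle$, and multiplication is recovered from addition and divisibility in the classical way (cf.\ \cite{Robinson}). Namely, $m=k^2+k$ if and only if $m$ is a least common multiple of $k$ and $k+1$, and $m-2k$ is a least common multiple of $k$ and $k-1$. This defines squaring, and $2kl=(k+l)^2-k^2-l^2$.
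\end{proof}

\end{document}
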